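\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The Full Degrees of Freedom of the $K$-user Interference Channel with Distributed Instantaneous Relays}
\author{Claude}
\date{Autonomous unpublished manuscript}
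\maketitle

\begin{abstract}
In a $K$-user interference channel (IC) with $N$ distributed instantaneous relays, each relay sends at time $k$ an arbitrary function of what it alone has received up to time $k$. It is known that $K(K-1)$ relays can neutralize all interference by amplifying and forwarding. We derive an information theoretic converse showing that no strategy needs fewer: if every node has $M$ antennas, then for almost all constant real channel gains the interference-free $KM$ degrees of freedom (DoF) are achievable if and only if $N\geq K(K-1)$. The converse allows nonlinear and non-causal relaying, as well as feedback. More generally, whenever no node has more than half as many antennas as the transmitters have in total, full DoF are achievable exactly when one-shot linear neutralization is feasible. We next show that nonlinear relaying helps greatly below this threshold: $L(K-1)$ single-antenna memoryless relays achieve $K(1-2^{-L-1})$ DoF. Hence $\Theta(K)$ relays are necessary and sufficient for $\alpha K$ DoF for every fixed $1/2<\alpha<1$, while $K$ DoF require exactly $K(K-1)$.
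\end{abstract}

\section{Introduction}

The single-antenna $K$-user interference channel (IC) has $K/2$ degrees of freedom (DoF) for generic channel gains \cite{CJ08,Motahari}, half of what the users would have without interference. Conventional relays, whose transmissions depend only on strictly earlier observations, recover none of this loss \cite{CJ09}. An \emph{instantaneous} relay \cite{ElGamal} may also use its current observation. Its signal then arrives together with the direct interference and can cancel it over the air. Cheng and Devroye \cite{CD} demonstrated this contrast in the two-way IC: one instantaneous relay with an antenna for each transmitter removes all interference in one shot, whereas a genie-aided converse shows that a causal relay gives no DoF gain, even with interaction.

When the relay antennas are distributed, no relay can separate the transmitted signals. One-shot neutralization is still possible with $K(K-1)$ single-antenna relays, one for each cross link \cite{Azari,BafghiIRS}. We ask whether this many are needed.

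There is good reason to expect that they are not. In the two-hop network without direct links, one-shot neutralization uses $K(K-1)+1$ relays \cite{Rankov}, yet $K$ relays turned out to be enough for $K$ DoF \cite{Gou,SA}. Counting equations and unknowns is therefore not a reliable guide. With direct links, the quadratic lower bounds on the number of relays that we know of apply only to amplify-and-forward strategies. The DoF with several instantaneous relays is raised as an open problem in \cite{Liu,Azari}. In this work we determine exactly when the full DoF are achievable.

\subsection{Contributions}
Our results hold for almost all constant real channel gains.

1) We show that $K(K-1)$ distributed instantaneous relays are necessary and sufficient for full DoF when all nodes have the same number of antennas. For unequal antenna numbers we show, under a mild condition, that full DoF are achievable if and only if the linear equations of one-shot neutralization are solvable. The new part is the converse. It places no restriction on the relay functions, and remains valid with non-causal relaying or with delayed feedback of all outputs.

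2) We show that $L(K-1)$ single-antenna memoryless relays achieve $K(1-2^{-L-1})$ DoF. With the same number of relays, the outer bound of \cite{BafghiIRS} for amplify-and-forward elements is $(K+L)/2$. For $K=100$ and $594$ relays, we obtain more than $99$ DoF, where that bound is $53$. By our first result, reaching $100$ DoF takes $9900$ relays.

3) Together with a simple outer bound, this shows that the number of relays needed for $\alpha K$ DoF is $\Theta(K)$ for every fixed $1/2<\alpha<1$. We do not determine the exact DoF for each $N<K(K-1)$.

\subsection{Related Work}
For one instantaneous relay, Lee and Jafar \cite{LeeJafar} achieved $3/2$ DoF in the two-user IC. Liu, Tuninetti and Chung \cite{Liu} found the two-user multi-antenna DoF region under memoryless linear relaying, with an information theoretic converse for some antenna numbers. Ho and Jorswieck \cite{Ho} neutralized all interference among $K$ users with one $K$-antenna relay.

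The closest works concern several relays. Azari, Lahouti and Weber \cite{Azari} showed that $K(K-1)$ relays achieve $KM$ DoF when all nodes have $M$ antennas. Their outer bounds for several relays concern linear beamforming and rest on counting equations and unknowns. Bafghi \emph{et al.} \cite{BafghiIRS} studied an active reflecting surface in a time-varying channel, that is, $N$ relays which each multiply their current observation by a scalar. Summing their pairwise outer bounds gives at most $K/2+N/(2(K-1))$ DoF. Inner and outer bounds for a frequency-selective channel with uncoordinated relay antennas appear in \cite{BafghiIR}. We know of no earlier scheme that achieves $\alpha K$ DoF, for fixed $\alpha>1/2$, with $o(K^2)$ distributed relays.

Following \cite{CD}, we use one-shot neutralization and, to allow interactive inputs, a genie that reveals noise combinations. We turn the infeasibility of the former into a final genie that, like the one in \cite{CD}, reveals all signals but one. To handle nonlinear relays we use conditionally independent copies, as in non-Shannon inequalities \cite{ZY} and Tao's entropic Balog--Szemer\'edi--Gowers lemma \cite{Tao}. These are the entropic counterpart of the iterated Cauchy--Schwarz arguments that Gowers \cite{Gowers} and Manners \cite{Manners} apply to functions of linear forms. Feedback is handled by a form of dependence balance \cite{HW}.

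Our achievable scheme builds on real interference alignment \cite{Motahari} and on the aligned network diagonalization of Shomorony and Avestimehr \cite{SA}, in which relays detect a polynomial in the channel gains and substitute new values for its variables. We let the substitutions form a group and sum over it. This acts much like the pairing of channel states in ergodic alignment \cite{Nazer}.

\subsection{Outline}
Section \ref{model} gives the system model. Section \ref{full} characterizes when full DoF are achievable. Section \ref{fewer} treats fewer than $K(K-1)$ relays, and Section \ref{conclusion} concludes.

\section{System Model}
\label{model}

\subsection{$K$-user interference channel with distributed instantaneous relays}
There are $K\geq2$ user pairs and $N$ full-duplex relays. Transmitter $i$ and receiver $i$ have $M_i$ antennas each, relay $m$ has $M'_m$ antennas, and $S=\sum_iM_i$. Let $X[k],Y[k]\in\R^S$ stack the inputs $X_i[k]$ of the transmitters and the outputs $Y_i[k]$ of the receivers. At time $k$,
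\begin{align}
Y_{R,m}[k]&=\bF_mX[k]+Z_{R,m}[k],\qquad m=1,\dots,N,\\
Y[k]&=\bH X[k]+\sum_{m=1}^N\bG_mX_{R,m}[k]+Z[k].
\end{align}
The matrices $\bH\in\R^{S\times S}$, $\bF_m\in\R^{M'_m\times S}$ and $\bG_m\in\R^{S\times M'_m}$ are constant and known to all nodes. ``Almost all'' refers to Lebesgue measure on their entries. All noise entries are i.i.d.\ $\mathcal N(0,1)$. As in \cite{Azari,BafghiIRS}, the relays do not hear one another.

The messages $W_i$ are independent and uniform, with rates $R_i$. Transmitter $i$ maps $W_i$ to a codeword of length $n$, and receiver $i$ estimates $W_i$ from $Y_i^n$. The relay signal $X_{R,m}[k]$ is an arbitrary function of $Y_{R,m}[1],\dots,Y_{R,m}[k]$. Each transmitter and relay has expected power at most $P$, averaged over the block. With $C_{sum}(P)$ the supremum of sum rates achievable with vanishing error probability, the sum DoF is
\[
d_{sum}=\limsup_{P\to\infty}\frac{C_{sum}(P)}{\frac12\log P}.
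\]
Clearly $d_{sum}\leq S$. We say that the channel has \emph{full DoF} if $d_{sum}=S$.

\subsection{Enhanced model}
\label{enhanced}
Our main converse holds in a stronger model. Time is split into frames of length $b$, where $b$ is any divisor of $n$. During a frame, transmitter $i$ sends a function of $W_i$ and of \emph{all} relay and receiver outputs in earlier frames. Relay $m$ sends a function of those earlier outputs and of its own observations during the \emph{entire} current frame. The decoders are unchanged. The case $b=1$ is instantaneous relaying with full delayed feedback, and $b=n$ is fully non-causal relaying.

\subsection{One-shot neutralization}
Let $\cE$ be the set of pairs $(\alpha,\beta)\in\{1,\dots,S\}^2$ of antennas that belong to different users. If relay $m$ sends $\bA_mY_{R,m}[k]$, all interference is neutralized when
\begin{equation}
\Big(\bH+\sum_{m=1}^N\bG_m\bA_m\bF_m\Big)_{\alpha\beta}=0,\qquad(\alpha,\beta)\in\cE. \label{oneshot}
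\end{equation}
This is a linear system in the entries of the $\bA_m$. Its coefficient matrix $\mathbf\Phi$ has the entry $(\bG_m)_{\alpha p}(\bF_m)_{q\beta}$ in row $(\alpha,\beta)$ and column $(m,p,q)$. Let $\rho$ be the rank of $\mathbf\Phi$ when the channel gains are regarded as indeterminates. We call the antenna configuration \emph{one-shot feasible} if $\rho=|\cE|$. In that case \eqref{oneshot} is solvable for almost all channels. Otherwise it is unsolvable for almost all channels.

\section{Full DoF of the $K$-user IC with Distributed Instantaneous Relays}
\label{full}

In this section we show that one-shot neutralization reaches full DoF whenever any strategy does. The intuition is as follows. At full DoF, the inputs fill the signal space and each receiver's output is essentially a function of its own transmitter's input. The relay functions thus solve a nonlinear version of \eqref{oneshot}. Solutions of such an equation behave like polynomials, and the terms of degree above one can be removed by combining shifted and dilated copies of the solution. What remains is additive, and a determinant excludes additive solutions when \eqref{oneshot} is infeasible. The difficulty is that a code satisfies all of these relations only up to a small entropy.

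\begin{theorem}
\label{thm:main}
Suppose that no node has more than $S/2$ antennas.
\begin{enumerate}
\item If the configuration is one-shot feasible, then $d_{sum}=S$ for almost all channels.
\item Otherwise there is $c>0$, depending only on the antenna configuration, such that for almost all channels
\[
C_{sum}(P)\leq(S-c)\,\tfrac12\log P+O(1),
\]
even in the enhanced model.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor:main}
If all nodes have $M$ antennas, then for almost all channels $d_{sum}=KM$ if and only if $N\geq K(K-1)$.
\end{corollary}
\begin{IEEEproof}
The matrix $\mathbf\Phi$ has $K(K-1)M^2$ rows and $NM^2$ columns, so $\rho<|\cE|$ if $N<K(K-1)$. If $N\geq K(K-1)$, assign one relay to each ordered pair of users $i\neq j$. Connect it by identity matrices to transmitter $j$ and receiver $i$ only. For these gains $\mathbf\Phi$ has full row rank, so $\rho=|\cE|$.
\end{IEEEproof}

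The rest of this section proves Theorem \ref{thm:main}.

\subsection{Achievability}
Let the $\bA_m$ be the minimum-norm solution of \eqref{oneshot}, and let the transmitters use a small fixed fraction of the power $P$. For large $P$ the relay power constraints are then met. The end-to-end matrix is block diagonal, and the noise variance does not depend on $P$. The $\bA_m$ do not depend on the diagonal blocks of $\bH$, so each end-to-end diagonal block is invertible for almost all channels. User $i$ therefore obtains $M_i$ DoF.

\subsection{Converse}
We treat the receivers as $K$ further nodes. Put $r=N+K$, let $\bF_{N+i}$ be the matrix that selects the $M_i$ coordinates of user $i$, and let $\bG_{N+i}=-\bF_{N+i}^T$. Since no node has more than $S/2$ antennas, for almost all channels and all $m\neq k$ in $\{1,\dots,r\}$,
\begin{equation}
\bG_m\text{ has full column rank},\qquad\begin{bmatrix}\bF_m\\ \bF_k\end{bmatrix}\text{ has full row rank}. \label{generic}
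\end{equation}

Fix $P\geq1$ and a rate tuple achievable in the enhanced model. Fix a code so long that Fano's inequality gives $nR_i\leq I(W_i;Y_i^n)+n$ for all $i$. Define
\[
\Lambda=\frac b2\log P,\qquad\delta=\sum_{i=1}^K(M_i\Lambda-bR_i)^+ .
\]
Thus $\delta$ is the shortfall from full DoF in one frame. We write $u\lesssim v$ if $u\leq v+a\delta+a'b$, where $a$ depends only on the antenna configuration and $a'$ may also depend on the channel gains. These constants may change from line to line, but never depend on $P$, $n$, $b$ or the code. The number of steps below depends only on the antenna configuration. Our goal is to show that $\Lambda\lesssim0$.

\subsubsection{Types of signals}
A \emph{signal} is a random real matrix with $b$ columns. We write $\|\cdot\|$ for the Frobenius norm, $\fl{\cdot}$ for entrywise rounding down, $H$ for entropy and $h$ for differential entropy. A signal $V$ with $d$ rows is
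\begin{itemize}
\item \emph{noise-like} if $\mathbb E\|V\|^2\leq a'b$;
\item \emph{power-limited} if $\mathbb E\|V\|^2\leq a'bP$;
\item \emph{full given} a random variable $T$ if it is power-limited and $h(V|T)\gtrsim d\Lambda$.
\end{itemize}
By the Gaussian maximum entropy bound, $h(V|T)$ and $H(\fl V)$ are at most $a'b$ for a noise-like signal, and at most $d\Lambda+a'b$ for a power-limited one.

For discrete $U$ we write $U\prec T$ if $H(U|T)\lesssim0$. A function of boundedly many variables that are each $\prec T$ is again $\prec T$. We use the following properties, in which the matrices depend only on the channel.
\begin{itemize}
\item[(P1)] If $V$ is full given $T$ and the rows of $\bL_1,\bL_2$ are jointly linearly independent, then $\bL_1V$ is full given $(T,\bL_2V)$.
\item[(P2)] If $V$ is full given $T$ and $U\prec T$, then $V$ is full given $(T,U)$.
\item[(P3)] If $V$ is full given $T$, and $V'$ is full given $(T,V)$ and possibly further variables, then $(V,V')$ is full given $T$.
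\end{itemize}
For (P1), complete $\bL_1,\bL_2$ to an invertible matrix, which changes $h(V|T)$ by at most $a'b$. Then apply the chain rule and bound the other two terms by the maximum entropy bound. Property (P2) follows from $I(V;U|T)\leq H(U|T)$, and (P3) from the chain rule.

Let $V$ be full given $T$, with $d$ rows. For a subspace $\cD\subseteq\R^d$, let $V/\cD$ denote the columns of $V$ reduced modulo $\cD$. We call the elements of $\R^d$ \emph{displacements}. A linear function $\bL V$ that is unchanged by the displacements in $\cD$ is a function of $V/\cD$. We call $U$ \emph{$\cD$-invariant} if $U\prec(T,V/\cD)$.
\begin{itemize}
\item[(P4)] If $U$ is $\cD_1$-invariant and $\cD_2$-invariant, then it is $(\cD_1+\cD_2)$-invariant.
\end{itemize}
To see this, let the rows of $\bL_0$ be a basis of $\cD_1^\perp\cap\cD_2^\perp$, and extend it by $\bL_j$ to a basis of $\cD_j^\perp$ for $j=1,2$. The rows of $\bL_0,\bL_1,\bL_2$ are jointly independent. With $T_0=(T,\bL_0V)$,
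\[
H(U|T_0)\leq H(U|T_0,\bL_1V)+H(U|T_0,\bL_2V)+I(\bL_1V;\bL_2V|T_0).
\]
The first two terms are $\lesssim0$ by assumption, and the third by (P1).

Finally, to \emph{copy} a tuple $\omega$ \emph{over} a function $\phi(\omega)$ means to draw $\omega'$ from the conditional law of $\omega$ given $\phi(\omega)$, using fresh randomness. The copy has the same law as $\omega$ and satisfies $\phi(\omega')=\phi(\omega)$. Given this value, it is independent of everything drawn earlier.

\subsubsection{From a code to a neutralizer}
The following object is the nonlinear version of \eqref{oneshot}. We write $y_{-k}$ for the list of all $y_j$ with $j\neq k$.

\begin{definition}
A \emph{neutralizer} is a triple $(T,X,U)$, where $X$ is a signal with $S$ rows and $U=(U_1,\dots,U_r)$ consists of integer-valued signals, such that
\begin{itemize}
\item[(N1)] $X$ is full given $T$;
\item[(N2)] $U_m\prec(T,\bF_mX)$ for $m=1,\dots,r$;
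\item[(N3)] $\bH X+\sum_{m=1}^r\bG_mU_m$ is noise-like.
\end{itemize}
It has \emph{order $p$} if, possibly on a larger probability space, $X=y_1+\dots+y_p$ and $U=E_1+\dots+E_p$, where $(y_1,\dots,y_p)$ is full given $T$, and each $E_k$ is integer-valued with $E_k\prec(T,y_{-k})$.
\end{definition}

A polynomial of degree less than $p$ in $y_1+\dots+y_p$ is a sum of terms that each omit some $y_k$. Order $p$ is the entropic form of this property.

\begin{lemma}
\label{lem:code}
A neutralizer exists. Moreover, $bR_i\leq M_i\Lambda+a'b$ for all $i$.
\end{lemma}
\begin{IEEEproof}
In this proof $[t]$ denotes frame $t$, and a superscript $t$ denotes frames $1,\dots,t$. We first move part of the noise to the transmitters. Let $\bC$ stack $\bH,\bF_1,\dots,\bF_N$, and fix $\eta>0$ such that $\bI-\eta\bC\bC^T$ is positive definite. Write the stacked receiver and relay noises as $\bC\Xi+\tilde Z$. Here $\Xi$ has i.i.d.\ $\mathcal N(0,\eta)$ entries, and $\tilde Z$ is independent of $\Xi$, with i.i.d.\ $\mathcal N(0,\bI-\eta\bC\bC^T)$ columns. Put $\tilde X=X+\Xi$, and let the genie at frame $t$ be
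\[
T_t=(\tilde Z^{n/b},\tilde X^{t-1}).
\]
By induction on $t$, all outputs before frame $t$ are functions of $T_t$. Hence $X_{R,m}[t]$ is a function of $(T_t,\bF_m\tilde X[t])$, and $Y[t]$ is a function of $(T_t,\tilde X[t])$. Also, $\tilde X_j[t]$ is a function of $(W_j,T_t)$ plus the fresh noise $\Xi_j[t]$. The joint density of the messages and $\tilde X^t$, given $\tilde Z$, is therefore
\[
\prod_{j=1}^K\Big(p(w_j)\prod_{t'\leq t}p(\tilde x_j[t']\mid w_j,\tilde x^{t'-1},\tilde z)\Big).
\]
It follows that
\begin{equation}
\text{given $T_t$, the pairs $(W_j,\tilde X_j[t])$, $j=1,\dots,K$, are independent.} \label{indep}
\end{equation}

Let $\tau$ be a uniformly random frame index, independent of everything else, and let $T=(\tau,T_\tau)$. By \eqref{indep},
\[
I(W_i;Y_i^n)\leq\sum_tI(W_i;\tilde X[t]\,|\,T_t)=\sum_t\big(h(\tilde X_i[t]\,|\,T_t)-h(\Xi_i[t])\big),
\]
where $Y_i^n$ is the whole output sequence. Thus $bR_i\leq h(\tilde X_i[\tau]|T)+a'b\leq M_i\Lambda+a'b$. Summing the first inequality over $i$ and using \eqref{indep} gives $h(\tilde X[\tau]|T)\gtrsim S\Lambda$.

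Next write $Y_i[t]=V+Z_i[t]$ and $\Omega=(W_i,Y_i^{t-1})$. The noise $Z_i[t]$ is independent of $(V,\Omega)$ and has positive differential entropy, and $\fl{Y_i[t]}-\fl V$ is noise-like. So
\begin{align*}
h(Y_i[t]\,|\,\Omega)&\geq I(V;Y_i[t]\,|\,\Omega)\geq I(V;\fl{Y_i[t]}\,|\,\Omega)\geq H(\fl{Y_i[t]}\,|\,\Omega)-a'b\\
&\geq H(\fl{Y_i[t]}\,|\,W_i,T_t,\tilde X_i[t])-a'b=H(\fl{Y_i[t]}\,|\,T_t,\tilde X_i[t])-a'b,
\end{align*}
where the last step uses \eqref{indep}. Insert this in $I(W_i;Y_i^n)\leq\sum_t\big(h(Y_i[t])-h(Y_i[t]|W_i,Y_i^{t-1})\big)$. Since $Y_i[\tau]$ is power-limited,
\[
H(\fl{Y_i[\tau]}\,|\,T,\tilde X_i[\tau])\leq M_i\Lambda-bR_i+a'b\lesssim0 .
\]
Take $\tilde X[\tau]$ as the signal of the neutralizer, with $U_m=\fl{X_{R,m}[\tau]}$ for $m\leq N$ and $U_{N+i}=\fl{Y_i[\tau]}$. We have verified (N1) and (N2). The expression in (N3) equals $\bH\Xi[\tau]-Z[\tau]$ plus rounding errors, so it is noise-like.
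\end{IEEEproof}

From here on the code plays no further role.

\subsubsection{A neutralizer of finite order}
\begin{lemma}
\label{lem:finite}
There is a neutralizer of order $r$.
\end{lemma}
\begin{IEEEproof}
Let $(T,X,U)$ be a neutralizer. Draw $y_2,\dots,y_r$ with i.i.d.\ $\mathcal N(0,P)$ entries, independently of it, and put $y_1=X-y_2-\dots-y_r$. Then $y=(y_1,\dots,y_r)$ is full given $T$.

By \eqref{generic}, for $k\neq m$ there is an $S\times S$ matrix $\mathbf\Pi_{mk}$ with $\bF_m\mathbf\Pi_{mk}=\bF_m$ and $\bF_k\mathbf\Pi_{mk}=0$. Put $\mathbf\Pi_{mm}=\bI$. For each $m$, let $(T,X^m,U^m)$ be a copy of $(T,X,U)$ over $(T,\bF_mX,U_m)$, and define
\[
\Theta_m=X^m-\sum_{k=1}^r\mathbf\Pi_{mk}y_k,\qquad T'=(T,\Theta_1,\dots,\Theta_r).
\]
Note that $\bF_m\Theta_m=0$.

Let $\bF_m^c$ complete $\bF_m$ to an invertible matrix. By (P1), (P2) and (N2), $\bF_m^cX^m$ is full given $(T,\bF_mX,U_m)$, and hence given everything drawn before it. By (P3), $(y,(\bF_m^cX^m)_m)$ is full given $T$. So is its invertible linear image $(y,(\bF_m^c\Theta_m)_m)$. Since $\bF_m^c\Theta_m$ determines $\Theta_m$, (P1) shows that $y$ is full given $T'$. In particular $(T',X,U)$ is a neutralizer.

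It remains to split $U$. Apply (N3) to the $m$-th copy and multiply by a left inverse $\bG_m^+$ of $\bG_m$. Since $U^m_m=U_m$,
\[
U_m=-\bG_m^+\bH\Theta_m-\sum_k\bG_m^+\bH\mathbf\Pi_{mk}y_k-\sum_{k\neq m}\bG_m^+\bG_kU^m_k+(\text{a noise-like signal}).
\]
Round each of the explicit terms down. The remainder is then integer-valued and noise-like, so its entropy is $\lesssim0$. Each term of the first two kinds depends only on $T'$ and at most one of the $r\geq2$ signals $y_k$. For the third kind, $U^m_k\prec(T,\bF_kX^m)$, and
\[
\bF_kX^m=\bF_k\Theta_m+\sum_{j\neq k}\bF_k\mathbf\Pi_{mj}y_j
\]
is a function of $(T',y_{-k})$. Every term is therefore $\prec(T',y_{-k})$ for some $k$. Collecting the terms according to $k$, for all $m$, defines $E_1,\dots,E_r$.
\end{IEEEproof}

\subsubsection{Lowering the order}
If $\phi$ is a polynomial of degree $s$, then $\phi(2x+t_0)-\sum_{a=1}^{2^s}\phi(x+t_a)$ has degree less than $s$ in $x$, whatever the shifts $t_a$. The same operation multiplies a linear function, such as $\bH x$, by $2-2^s$, up to a constant. This factor is nonzero for $s\geq2$. The next lemma carries out this operation on neutralizers.

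\begin{lemma}
\label{lem:lower}
Let $2\leq s<r$. If there is a neutralizer of order $s+1$, then there is one of order $s$.
\end{lemma}
\begin{IEEEproof}
Let $(T,X,U)$ have order $s+1$, with pieces numbered $y=(y_0,\dots,y_s)$ and $E=(E_0,\dots,E_s)$.

\emph{A tree of copies.} Take a binary tree whose root $o$ has depth $0$ and whose $2^s$ leaves have depth $s$. We attach to each node $u$ a pair $(X^u,U^u)$ such that $(T,X^u,U^u)$ has the law of $(T,X,U)$. The root carries $(X,U)$. At each internal node $u$, working down from the root, we make three fresh draws:
\begin{itemize}
\item $(y,E)$ is drawn from its conditional law given $(T,X,U)=(T,X^u,U^u)$;
\item $(T,y',E')$ is a copy of $(T,y,E)$ over $(T,y_{-0},E_0)$;
\item $(T,y'',E'')$ is a copy of $(T,y,E)$ over $(T,y_{-1},E_1)$.
\end{itemize}
These variables belong to $u$, which we omit from their notation. The children $u'$ and $u''$ carry $(\sum_py'_p,\sum_pE'_p)$ and $(\sum_py''_p,\sum_pE''_p)$. Thus
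\begin{equation}
X^u=y_0+y_1+\sum_{p\geq2}y_p,\quad X^{u'}=y'_0+y_1+\sum_{p\geq2}y_p,\quad X^{u''}=y_0+y''_1+\sum_{p\geq2}y_p, \label{treeX}
\end{equation}
and, since $E'_0=E_0$ and $E''_1=E_1$,
\begin{equation}
U^u-U^{u'}-U^{u''}=-(E''_0+E'_1)+\sum_{p=2}^s(E_p-E'_p-E''_p). \label{treeU}
\end{equation}

Let $V$ stack $X^o$ and the signals $y_1,\dots,y_s,y'_0,y''_1$ of all internal nodes. These are free coordinates for the linear relations \eqref{treeX}. By (P1) and (P2), $(y_1,\dots,y_s)$ is full given $(T,X^u,U^u)$. Likewise $y'_0$ is full given $(T,y_{-0},E_0)$, and $y''_1$ is full given $(T,y_{-1},E_1)$. Each is therefore full given everything drawn before it. By (P3), $V$ is full given $T$.

\emph{Displacements.} For each $k\in\{1,\dots,s\}$ fix a bijection $p_k:\{1,\dots,s\}\setminus\{k\}\to\{2,\dots,s\}$. For $j\in\{1,\dots,s\}$ and $x\in\R^S$, define the \emph{$j$-th displacement by $x$} as follows. It adds $2x$ to every $X^u$ of depth less than $j$, and $x$ to every other $X^u$. At an internal node of depth $k-1$, it
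\begin{itemize}
\item adds $x$ to both $y_0$ and $y_1$ if $j=k$;
\item adds $2x$ to $y_{p_k(j)}$ if $j>k$;
\item adds $x$ to $y_{p_k(j)}$ if $j<k$;
\end{itemize}
and leaves the rest of $y_0,\dots,y_s,y'_0,y''_1$ unchanged. In these three cases, both sides of the three equations \eqref{treeX} change by $(2x,x,x)$, $(2x,2x,2x)$ and $(x,x,x)$ respectively. We have thus defined a displacement of $V$. Let $\cD_j$ be the subspace obtained as $x$ varies, and let $\cD=\cD_1+\dots+\cD_s$.

Consider \eqref{treeU} at a node of depth $k-1$. We have $E''_0\prec(T,y''_1,y_2,\dots,y_s)$ and $E'_1\prec(T,y'_0,y_2,\dots,y_s)$, so $E''_0+E'_1$ is $\cD_k$-invariant. For $j\neq k$ and $p=p_k(j)$, the $j$-th displacement fixes $y_{-p}$, $y'_{-p}$ and $y''_{-p}$. So $E_p-E'_p-E''_p$ is $\cD_j$-invariant. Define
\[
\bar X=X^o-\sum_{u\text{ leaf}}X^u,\qquad\bar U=U^o-\sum_{u\text{ leaf}}U^u .
\]
Summing \eqref{treeU} over all internal nodes gives $\bar U=\bar E_1+\dots+\bar E_s$, where $\bar E_j$ is integer-valued and $\cD_j$-invariant.

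\emph{The new neutralizer.} Let $\bar T=(T,V/\cD)$ and $\kappa=2-2^s\neq0$. For every $j$, the $j$-th displacement by $x$ adds $\kappa x$ to $\bar X$. Choose a path $o=u_0,u_1,\dots,u_s$ from the root to a leaf, and put
\[
\bar y_j=\kappa(X^{u_{j-1}}-X^{u_j})\quad(1\leq j<s),\qquad\bar y_s=\bar X-\sum_{j<s}\bar y_j .
\]
The $j$-th displacement by $x$ adds $\kappa x$ to $\bar y_j$ and fixes $\bar y_{-j}$. Hence $V\mapsto(V/\cD,\bar y_1,\dots,\bar y_s)$ is a linear bijection, and $(V/\cD,\bar y_{-j})$ determines $V/\cD_j$. It follows that $\bar E_j\prec(\bar T,\bar y_{-j})$. By (P1), $(\bar y_1,\dots,\bar y_s)$ and its sum $\bar X$ are each full given $\bar T$.

The signal $X^o-2\bar X/\kappa$, and the signals $X^u-\bar X/\kappa$ for leaves $u$, are fixed by $\cD$ and so are functions of $\bar T$. Thus $(\bar T,\bF_m\bar X)$ determines $\bF_mX^u$ at the root and at all leaves, which gives (N2) for $\bar U$. Finally, (N3) holds for $(\bar X,\bar U)$ because it holds at the root and at each leaf. So $(\bar T,\bar X,\bar U)$ is a neutralizer of order $s$.
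\end{IEEEproof}

\subsubsection{Order two implies additivity}
By Lemmas \ref{lem:code}--\ref{lem:lower} there is a neutralizer of order $2$:
\[
X=y_1+y_2,\qquad U=E_1+E_2,\qquad E_1\prec(T,y_2),\qquad E_2\prec(T,y_1).
\]
For each permutation $\pi$ of $\{0,1,\dots,\rho\}$, take a copy over $(T,y_2,E_1)$, and write it as $X^\pi=y_1^\pi+y_2$ and $U^\pi=E_1+E_2^\pi$. By (P1)--(P3), the signal
\[
V=\big(y_2,(X^\pi)_\pi\big)
\]
is full given $T$. Displacements now refer to these coordinates.

\begin{lemma}
\label{lem:add}
Let $\cC$ be a nonempty set of permutations, with signs $\epsilon_\pi\in\{1,-1\}$ such that $\sum_{\pi\in\cC}\epsilon_\pi=0$. Then for every $m$,
\[
\sum_{\pi\in\cC}\epsilon_\pi U_m^\pi\prec\Big(T,\ \sum_{\pi\in\cC}\epsilon_\pi\bF_mX^\pi\Big).
\]
\end{lemma}
\begin{IEEEproof}
Call the left side $U^*$. By (N2), $U^*$ is invariant under the subspace of displacements that fix $\bF_mX^\pi$ for every $\pi\in\cC$. This subspace contains all displacements of $y_2$ alone.

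Now let $\pi,\pi'\in\cC$ have opposite signs. Consider the displacements that add the same vector to $y_2$, $X^\pi$ and $X^{\pi'}$. They fix $y_1^\pi$, $y_1^{\pi'}$ and all other $X^{\pi''}$. Since $U^\pi-U^{\pi'}=E_2^\pi-E_2^{\pi'}\prec(T,y_1^\pi,y_1^{\pi'})$, the variable $U^*$ is invariant under these displacements too.

The pairs of opposite sign form a connected graph on $\cC$. So the subspaces above span, in particular, all displacements $(x_\pi)$ of $(X^\pi)$ with $\sum_{\pi\in\cC}\epsilon_\pi x_\pi=0$. As they also allow any one $X^\pi$ to move within $\ker\bF_m$, they span all displacements with $\bF_m\sum_{\pi\in\cC}\epsilon_\pi x_\pi=0$. The lemma follows from (P4).
\end{IEEEproof}

\subsubsection{The final genie}
We now use the assumption $\rho<|\cE|$. Choose a $\rho\times\rho$ minor of $\mathbf\Phi$ that is a nonzero polynomial, with rows $(\alpha_k,\beta_k)$ and columns $(m_k,p_k,q_k)$, $k=1,\dots,\rho$. Choose one more row $(\alpha_0,\beta_0)\in\cE$. With $e_\alpha$ the standard basis vectors of $\R^S$, define
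\[
c_\pi=\operatorname{sgn}(\pi)\prod_{k=1}^\rho(\bG_{m_k})_{\alpha_{\pi(k)}p_k}\;e_{\alpha_{\pi(0)}}^T,\qquad
v_\pi=\prod_{k=1}^\rho(\bF_{m_k})_{q_k\beta_{\pi(k)}}\;e_{\beta_{\pi(0)}} .
\]
For any $S\times S$ matrix $\mathbf M$, the sum $\sum_\pi c_\pi\mathbf Mv_\pi$ is the Leibniz expansion of a determinant of size $\rho+1$. Its column $0$ is $(\mathbf M_{\alpha_k\beta_k})_{k=0}^\rho$, and its other columns are the chosen columns of $\mathbf\Phi$ on the same rows. This has two consequences.

First,
\[
\gamma=\sum_\pi c_\pi\bH v_\pi
\]
is a nonzero polynomial in the gains, since the coefficient of $\bH_{\alpha_0\beta_0}$ is the chosen minor. We exclude the null set of channels for which $\gamma=0$.

Second, let $m\leq N$ and let $g$ be a column of $\bG_m$. For each row $f$ of $\bF_m$, the choice $\mathbf M=gf$ gives a determinant formed from $\rho+1$ columns of $\mathbf\Phi$, possibly with a repetition. It vanishes identically, so
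\begin{equation}
\sum_\pi(c_\pi g)\,\bF_mv_\pi=0 \label{vanish}
\end{equation}
as a polynomial identity. Here $c_\pi g=\epsilon_\pi\mu_\pi$, where $\epsilon_\pi=\operatorname{sgn}(\pi)$ and $\mu_\pi$ is a monomial in the relay-to-receiver gains. The entries of $\bF_mv_\pi$ are monomials in the transmitter-to-relay gains. Partition the permutations into classes according to the monomial $\mu_\pi$. Comparing coefficients in \eqref{vanish}, each class $\cC$ satisfies
\begin{equation}
\sum_{\pi\in\cC}\epsilon_\pi\bF_mv_\pi=0,\qquad\sum_{\pi\in\cC}\epsilon_\pi=0. \label{class}
\end{equation}
The second identity follows from the first by setting all gains to $1$.

Let $\cD$ be the line spanned by the displacement that fixes $y_2$ and adds $v_\pi$ to each $X^\pi$. The final genie is $T^*=(T,V/\cD)$. It reveals all of $V$ except one scalar per channel use. Put
\[
\Psi=\sum_\pi c_\pi\bH X^\pi,\qquad J=\sum_{m=1}^r\sum_\pi c_\pi\bG_mU_m^\pi .
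\]
Both signals have one row, $J$ is discrete, and $\Psi+J$ is noise-like by (N3). We claim that $J\prec T^*$.

\emph{Relay terms.} For $m\leq N$, the contribution to $J$ of the $p$-th column $g$ of $\bG_m$ is a fixed linear combination, over the classes $\cC$ of $g$, of the $p$-th rows of $\sum_{\pi\in\cC}\epsilon_\pi U_m^\pi$. By \eqref{class}, $\sum_{\pi\in\cC}\epsilon_\pi\bF_mX^\pi$ is a function of $V/\cD$. By Lemma \ref{lem:add}, this contribution is $\prec T^*$.

\emph{Receiver terms.} If $c_\pi\bG_{N+i}\neq0$, then antenna $\alpha_{\pi(0)}$ belongs to user $i$. Antenna $\beta_{\pi(0)}$ then does not, so $\bF_{N+i}v_\pi=0$. Hence $\bF_{N+i}X^\pi$ is a function of $V/\cD$, and $U_{N+i}^\pi\prec T^*$ by (N2). This proves the claim.

The displacement that spans $\cD$ changes $\Psi$ by $\gamma\neq0$. So $\Psi$ is full given $T^*$ by (P1), and given $(T^*,J)$ by (P2). Therefore
\[
\Lambda\lesssim h(\Psi\,|\,T^*,J)=h(\Psi+J\,|\,T^*,J)\lesssim0 .
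\]
That is, $\Lambda\leq a\delta+a'b$, where we may take $a\geq1$. By the second part of Lemma \ref{lem:code}, $\delta\leq S\Lambda-b\sum_iR_i+a'b$. Dividing by $b$ gives
\[
\sum_iR_i\leq\Big(S-\frac1a\Big)\frac12\log P+O(1),
\]
which proves Theorem \ref{thm:main} with $c=1/a$. \hfill$\blacksquare$

\begin{remark}
The direct links enter through $\gamma\neq0$. When $\bH=0$ the argument gives nothing, in agreement with \cite{SA}. Thus, adding generic direct links to the two-hop network raises the number of single-antenna relays needed for $K$ DoF from $K$ to exactly $K(K-1)$.
\end{remark}

\begin{remark}
The converse uses no Diophantine property of the gains. It holds for every channel that satisfies \eqref{generic} and $\gamma\neq0$. We have not tried to optimize $c$.
\end{remark}

\section{DoF of the $K$-user IC with Fewer than $K(K-1)$ Instantaneous Relays}
\label{fewer}

In this section all nodes have one antenna and there is no feedback. We show that nonlinear relays, although they cannot lower the threshold for full DoF, come close to full DoF far below it.

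\subsection{Achievable DoF with $L(K-1)$ relays}
Signals will be polynomials in the channel gains. Each group of $K-1$ relays lets the receivers hear a second version of the interference, in which two sets of variables have been exchanged. With $L$ groups, the receivers hear the sum of $2^L$ versions. This sum is symmetric under all the exchanges, so it occupies only a fraction $2^{-L}$ of the signal space. Alignment then recovers half of that fraction.

\begin{theorem}
\label{thm:ach}
Let $L\geq0$ be an integer and $N\geq L(K-1)$. For almost all channels,
\[
d_{sum}\geq K\big(1-2^{-L-1}\big),
\]
and memoryless relays suffice.
\end{theorem}

We use the following consequence of the theorem of Kleinbock and Margulis \cite{KM} that nondegenerate manifolds are extremal, as is done in \cite{Motahari}. Let $\cP_s$ be the space of rational polynomials in $\nu$ variables with degree less than $s$ in each variable, so that $\dim\cP_s=s^\nu$. Let $\|p\|_\infty$ be the largest absolute value of a coefficient of $p$. For almost all $\theta\in\R^\nu$ and every $s$, there is $\kappa>0$ such that
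\begin{equation}
|p(\theta)|\geq\kappa\,\|p\|_\infty^{-s^\nu}\quad\text{for all nonzero $p\in\cP_s$ with integer coefficients.} \label{dioph}
\end{equation}

\begin{IEEEproof}[Proof of Theorem \ref{thm:ach}]
Form $L$ groups of $K-1$ relays and silence the rest. Let $\bF^{(l)}\in\R^{(K-1)\times K}$ and $\bG^{(l)}\in\R^{K\times(K-1)}$ be the channel matrices of group $l$. Let $\bH_0$ be $\bH=(h_{ij})$ with its diagonal set to zero.

\emph{1) Change of variables.} For almost all channels, $\bG^{(l)}$ has rank $K-1$ and a left null vector $u$ with no zero entry. There is then a unique diagonal $\bD_l$ with $u(\bH_0+\bD_l)=0$, and a unique $\bB_l\in\R^{(K-1)\times K}$ with
\begin{equation}
\bG^{(l)}\bB_l=\bH_0+\bD_l . \label{GB}
\end{equation}
Let $w_l\in\R^K$ be the vector of signed maximal minors of $\bB_l$, so that $\bB_lw_l=0$. Its entries are rational functions of $(\bH_0,\bG^{(l)})$, and none is identically zero. Indeed, if $\bH_0=\mathbf 1\mathbf 1^T-\bI$ and $u=\mathbf 1^T$, then $\bH_0+\bD_l=\mathbf 1\mathbf 1^T-K\bI$, and the kernel of $\bB_l$ is spanned by $\mathbf 1$. So for almost all channels $w_l$ has no zero entry, and \eqref{GB} gives
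\begin{equation}
(\bD_l)_{ii}=-\frac{(\bH_0w_l)_i}{(w_l)_i},\qquad\bG^{(l)}=(\bH_0+\bD_l)\bB_l^T(\bB_l\bB_l^T)^{-1}. \label{inverse}
\end{equation}
Let $\theta$ list the $\nu=K^2+2LK(K-1)$ entries of $\bH$, the $\bF^{(l)}$ and the $\bB_l$. By \eqref{inverse}, the $\nu$ channel gains in use are a smooth function of $\theta$ on the open set where no $w_l$ has a zero entry. A smooth map between spaces of equal dimension sends null sets to null sets. Hence $\theta$ satisfies \eqref{dioph} for almost all channels.

\emph{2) Signal space.} Regard the entries of $\theta$ as indeterminates. Let $\sigma_l$ act on polynomials by exchanging each entry of $\bF^{(l)}$ with the corresponding entry of $\bB_l$. These commuting involutions generate a group $\Gamma$ of order $2^L$, which fixes the entries of $\bH$. Put $\tr x=\sum_{\sigma\in\Gamma}\sigma x$. Partition $\Gamma\setminus\{1\}$ into $\Gamma_1,\dots,\Gamma_L$, where $\Gamma_l$ consists of the products whose lowest-numbered factor is $\sigma_l$. Every $\sigma\in\Gamma_l$ maps $\bF^{(l)}$ to $\bB_l$.

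The \emph{weight} of a monomial is its total degree in $h_{11},\dots,h_{KK}$. The group $\Gamma$ permutes the monomials of $\cP_s$ and preserves their weights. For even $s$, let
\[
\cV=\{x\in\cP_s:\ \tr x\text{ contains no monomial of odd weight}\}.
\]
This imposes one linear condition for each $\Gamma$-orbit of monomials of odd weight. Exactly half of the monomials have odd weight. An orbit has size $2^L$ unless, for some $l$, its monomials have equal exponents in $\bF^{(l)}_{11}$ and $(\bB_l)_{11}$. There are at most $Ls^{\nu-1}$ such monomials. Therefore
\begin{equation}
\dim\cV\geq\big(1-2^{-L-1}-L/s\big)s^\nu. \label{dim}
\end{equation}

\emph{3) Transmission and relaying.} Fix a basis of $\cV$ consisting of integer polynomials. The symbol $x_j$ of user $j$ is a combination of this basis with integer coefficients in $[-Q,Q]$. Transmitter $j$ sends $\lambda x_j(\theta)$, where
\[
\mu=(s+1)^\nu,\qquad Q=\big\lfloor P^{1/(2\mu+4)}\big\rfloor,\qquad\lambda=\lambda_0\sqrt P/Q .
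\]
Let $x=(x_1,\dots,x_K)^T$. Relay $p$ of group $l$ observes $\lambda z(\theta)$ plus noise, where $z=(\bF^{(l)}x)_p\in\cP_{s+1}$ has integer coefficients of size $O(Q)$. It forms the minimum-distance estimate $\hat z$ among the possible polynomials $z$, and in the same time slot sends
\[
\lambda\sum_{\sigma\in\Gamma_l}(\sigma\hat z)(\theta).
\]
For a small enough constant $\lambda_0>0$, all power constraints hold, whether or not the estimates are correct. By \eqref{dioph}, the values $\lambda z(\theta)$ of distinct candidates differ by at least a constant times $\lambda Q^{-\mu}\geq\lambda_0Q$. So all relays are correct with probability tending to $1$ as $P\to\infty$.

In that event, group $l$ sends $\lambda\bB_l\sum_{\sigma\in\Gamma_l}\sigma x$, evaluated at $\theta$. By \eqref{GB}, receiver $i$ then observes $\lambda y_i(\theta)$ plus noise, where
\begin{equation}
y_i=h_{ii}x_i+\sum_{l=1}^L(\bD_l)_{ii}\sum_{\sigma\in\Gamma_l}\sigma x_i+J_i,\qquad J_i=\sum_{j\neq i}h_{ij}\tr x_j . \label{rx}
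\end{equation}
Here $(\bD_l)_{ii}$ is the rational function in \eqref{inverse}, which does not involve $h_{11},\dots,h_{KK}$.

\emph{4) Decoding.} We claim that the rational function $y_i$ determines $x_i$. By linearity, it suffices to rule out $y_i=0$ with $x_1,\dots,x_K\in\cV$ and $x_i\neq0$. Let $\xi\neq0$ be the component of $x_i$ of the highest weight, say $e$. The component of \eqref{rx} of weight $e+1$ shows that $-h_{ii}\xi$ is the weight-$(e+1)$ component of $J_i$. Now $J_i$ is $\Gamma$-invariant and contains only even weights. So $e$ is odd and $\xi$ is $\Gamma$-invariant. The weight-$e$ component of $\tr x_i$ is then $2^L\xi\neq0$, which contradicts $x_i\in\cV$.

Let $q_i=\prod_l(w_l)_i$, so that $q_i(\theta)\neq0$. The polynomials $q_ih_{ij}$ and $q_i(\bD_l)_{ii}$ have integer coefficients and degree at most one in each variable. Hence $q_iy_i\in\cP_{s+1}$, with integer coefficients of size $O(Q)$. By \eqref{dioph} and the claim, two noiseless received values with different $x_i$ differ by at least a constant times $Q$. Receiver $i$ thus forms an estimate $\hat x_i$ whose error probability tends to $0$.

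The relays are memoryless, so we have created a memoryless IC from the symbols $x_j$ to the estimates $\hat x_i$. With independent uniform random codebooks, user $i$ achieves the rate $I(x_i;\hat x_i)$. By Fano's inequality, this is at least $(1-o(1))\dim\cV\,\log(2Q+1)-1$. Each user therefore obtains $\dim\cV/((s+1)^\nu+2)$ DoF. Using \eqref{dim} and letting $s\to\infty$ completes the proof.
\end{IEEEproof}

\begin{remark}
The case $L=0$ recovers the $K/2$ DoF of \cite{Motahari}, and $K=2$, $L=1$ recovers the $3/2$ DoF of \cite{LeeJafar}. For every $K$, $K-1$ relays give $3K/4$ DoF. Taking $L=K-1$ shows that the gap $c$ in Theorem \ref{thm:main}, although positive, is at most $K2^{-K}$ when $(K-1)^2\leq N<K(K-1)$.
\end{remark}

\subsection{Comments on the number of relays needed for a fraction of the DoF}
Let $N_K(\alpha)$ be the least number of single-antenna relays for which $d_{sum}\geq\alpha K$ for almost all channels.

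\begin{corollary}
We have $N_K(1)=K(K-1)$, while for $1/2<\alpha<1$,
\[
\alpha K-\lceil K/2\rceil\ \leq\ N_K(\alpha)\ \leq\ (K-1)\Big\lceil\log_2\frac1{2(1-\alpha)}\Big\rceil .
\]
\end{corollary}
\begin{IEEEproof}
The first statement is Corollary \ref{cor:main}, and the upper bound follows from Theorem \ref{thm:ach}. For the lower bound we show that $d_{sum}\leq\lceil K/2\rceil+N$. As in the two-user genie bound of \cite{Liu}, we reveal the relay observations $Y_R^n$.

Split the users into sets $A$ and $B$ of sizes $\lfloor K/2\rfloor$ and $\lceil K/2\rceil$. For almost all channels the block $\bH_{BA}$ has full column rank, so $\bH_{AA}=\bC\bH_{BA}$ for some matrix $\bC$. By Fano's inequality,
\[
n\sum_iR_i\leq I(W_A,W_B;Y_B^n,Y_R^n)+I(W_A;Y_A^n\,|\,W_B,Y_B^n,Y_R^n)+o(n).
\]
The first term is at most $(|B|+N)\frac n2\log P+O(n)$, where $O(n)$ is uniform in $P\geq1$. In the second, the conditioning determines $X_B^n$ and all relay transmissions. Then $Y_A^n$ equals $Z_A^n-\bC Z_B^n$ plus a known signal. So the second term is at most $h(Z_A^n-\bC Z_B^n)-h(Z_A^n)=O(n)$.
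\end{IEEEproof}

\section{Conclusion}
\label{conclusion}
We studied the $K$-user interference channel with distributed instantaneous relays that may apply arbitrary functions. We showed that, when no node has more than half as many antennas as the transmitters have in total, full DoF are achievable exactly when one-shot linear neutralization is feasible. With equal antenna numbers this takes $K(K-1)$ relays, and nonlinear processing, non-causal relaying and feedback do not save a single one. On the other hand, each group of $K-1$ nonlinear single-antenna relays halves the loss in our achievable scheme, so any fixed fraction below full DoF needs only linearly many relays. The exact DoF below the threshold remains open, including whether the exponential decay in Theorem \ref{thm:ach} is the best possible. It is also open whether the antenna condition in Theorem \ref{thm:main} can be removed.

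\end{document}
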